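\documentclass[10pt,a4paper,oneside]{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title[Maximal isotropic subspaces and maximal abelian subgroups]{The maximum number of maximal isotropic subspaces and of maximal abelian subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1965, Moon and Moser found the largest number of maximal independent sets in a graph on $n$ vertices. Bei, Chen, Guan, Qiao and Sun asked for the largest number of maximal isotropic subspaces of a space of alternating forms on $\Fq^n$. They showed that it lies between $q^{n^2/8}$ and $q^{n^2/6}$, up to factors $q^{O(n)}$, and left closing the gap as an open problem. We prove that the exponent $n^2/8$ is the correct one. Moreover, for every $q$ we determine the exact maximum and the extremal spaces, for all even $n\ge 8$ and all odd $n\ge 1001$. We also determine the largest number of maximal abelian subgroups in a finite group of order at most $N$, for all sufficiently large $N$.
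\end{abstract}
\maketitle

\section{Introduction}
Fix a prime power $q$ and a vector space $V$ of dimension $n$ over $\Fq$. A bilinear form $\omega$ on $V$ is \emph{alternating} if $\omega(v,v)=0$ for all $v\in V$, and an \emph{alternating matrix space} on $V$ is a linear space $\A$ of such forms. A subspace of $V$ is \emph{isotropic} for $\A$ if every form in $\A$ vanishes identically on it. It is \emph{maximal isotropic} if no larger subspace is isotropic. Maximal isotropic subspaces need not all have the same dimension. We are interested in the number
$$M_q(n):=\max_{\A}\ |\{U\subseteq V : U \text{ is maximal isotropic for }\A\}|.$$

Isotropic subspaces are the linear algebraic counterpart of independent sets in graphs. This analogy was developed by Bei, Chen, Guan, Qiao and Sun \cite{BCGQS}, and determining $M_q(n)$ corresponds to the problem of Erd\H{o}s and Moser on counting maximal independent sets. Isotropic subspaces also describe the abelian subgroups of groups of nilpotency class two. This leads to the wider problem of bounding the number $\mu(G)$ of \emph{maximal abelian subgroups} of a finite group $G$, that is, the number of maximal cliques in its commuting graph. The following is known.
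\begin{enumerate}
\item Moon and Moser \cite{MM} proved that a graph on $n$ vertices has at most $3^{n/3}$ maximal independent sets. They found the exact maximum, which depends on $n$ modulo $3$.
\item A single nondegenerate alternating form in dimension $2m$ has
\begin{equation}\label{Lm}
L_m:=\prod_{i=1}^m (q^i+1)
\end{equation}
maximal isotropic subspaces \cite{T}. Hence $M_q(n)\ge q^{(n^2-1)/8}$. In the other direction, it was shown in \cite[Section 1.4]{BCGQS} that $M_q(n)\le q^{n^2/6+O(n)}$, and closing the gap between the two exponents was posed there as an open problem.
\item Arvind and Cameron \cite{AC} observed that $\mu(G)\le |G|^{\log_2|G|}$, and that extraspecial groups make this tight apart from a constant in the exponent. A better bound comes from counting all subgroups: sharpening a result of \cite{BPS}, Fusari and Spiga \cite{FS} showed that there are fewer than $7.372\,|G|^{(\log_2|G|)/4}$ of them. For a $p$-group, Isaacs and Yanovski \cite{IY} proved that $\mu(G)\equiv 1 \pmod p$.
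\end{enumerate}

In this paper we solve the problem of \cite{BCGQS}. We first prove (Theorem \ref{uniform}) that for all $n$ and $q$,
$$M_q(n)<3.47\, q^{(n+1)^2/8}.$$
We then obtain the exact value (Corollary \ref{forms}). For every $q$, if $n\ge 8$ is even or $n\ge 1001$ is odd, then
\begin{equation}\label{exact}
M_q(n)=\bigl(q^{\lceil n/2\rceil}+1\bigr)\prod_{i=1}^{\lfloor n/2\rfloor-1}(q^i+1).
\end{equation}
The extremal space is unique up to a change of basis. It is spanned by one form if $n$ is even, and by two forms if $n$ is odd.

The proofs apply to arbitrary finite groups, and do not use the classification of finite simple groups. They show that $\mu(G)<3.47\,(2z)^{(\log_2 2z)/8}$, where $z=|G:Z(G)|$. They also give the following exact result (Corollary \ref{groups}). If $m\ge 500$, $t\in\{1,2,3\}$ and $t\,2^{2m+1}\le N<(t+1)2^{2m+1}$, then
$$\max_{|G|\le N}\mu(G)=(t\,2^m+1)\prod_{i=1}^{m-1}(2^i+1).$$
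This covers every $N\ge 2^{1001}$. The maximum is attained by a central product of the dihedral group of order $8t$ with an extraspecial $2$-group.

Section 2 places matrix spaces and groups in a common framework and collects some elementary lemmas. In Section 3 we prove the general upper bound, and we show how to pass from a group to a subgroup whose commutators are given by a single form. The exact results are proved in Section 4, the central one being Theorem \ref{main}.

\section{Preliminaries}\label{sec:prel}
The material in this section is elementary, and most of it is standard. We include proofs because we need slightly more general forms than usual. All groups are finite. We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. The conjugacy class of $x$ is $x^G$, and the derived subgroup of $G$ is $G'$. When $G$ is clear from the context, $Z$ denotes its centre and $C(X)$ the centralizer of $X$ in $G$.

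\subsection{Alternating maps and groups}\label{sec:frame}
Let $\varphi:V\times V\to W$ be an alternating bilinear map of finite-dimensional $\Fq$-spaces. Choose a bilinear map $\beta$ with $\varphi(u,v)=\beta(u,v)-\beta(v,u)$. Following the classical construction (cf. \cite{B}), let $G_\varphi$ be the set $V\times W$ with the group law
$$(u,a)(v,b)=(u+v,\ a+b+\beta(u,v)).$$
Then $[(u,a),(v,b)]=(0,\varphi(u,v))$. If $\A$ is an alternating matrix space with basis $\omega_1,\dots,\omega_r$, we take $W=\Fq^r$ and $\varphi=(\omega_1,\dots,\omega_r)$, and write $G_\A$ for $G_\varphi$. The maximal abelian subgroups of $G_\A$ are exactly the sets $U\times W$ with $U$ maximal isotropic for $\A$. Its centre is $R\times W$, where $R$ is the common radical of the forms in $\A$.

\begin{definition}\label{types}
Throughout the paper, $G$ and $q$ are of one of the following three types.
\begin{enumerate}
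\item[(A)] $G$ is an arbitrary finite group and $q=2$.
\item[(B)] $G$ is a finite $p$-group and $q=p$.
\item[(C)] $G=G_\varphi$, where $\varphi$ is an alternating bilinear map over $\Fq$.
\end{enumerate}
In types (A) and (B), every subgroup is called \emph{admissible}, and a \emph{central line} is a central subgroup of order $q$. In type (C), the admissible subgroups are the sets $V_1\times W$ with $V_1$ a subspace of $V$, and the central lines are the sets $0\times W_0$ with $W_0$ a one-dimensional subspace of $W$.
\end{definition}

From now on, $\log$ is the logarithm to the base $q$. The following facts are immediate in each type, and we use them freely.
\begin{enumerate}
\item[(F1)] Centralizers, and intersections of admissible subgroups, are admissible. An admissible subgroup $H$ is a group of the same type as $G$, and its admissible subgroups are those of $G$ that lie in $H$.
\item[(F2)] If $K\subsetneq H$ are admissible, then $|H:K|=q$ or $|H:K|\ge q^{3/2}$. In types (B) and (C), this index is a power of $q$.
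\item[(F3)] Distinct central lines intersect trivially. If $T$ is a central line, then $G/T$ is of the same type as $G$, and images and preimages of admissible subgroups under $G\to G/T$ are admissible.
\end{enumerate}
We write $\langle X\rangle$ for the smallest admissible subgroup containing $X$. Since $C(C(X))$ is admissible and contains $X$, we have $C(\langle X\rangle)=C(X)$.

Let $\M(G)$ be the set of maximal abelian subgroups of $G$, so that $\mu(G)=|\M(G)|$. For $x\in G$ and $U\in\M(G)$, put
$$\nu(G):=\log|G:Z|,\quad d(x):=\log|G:C(x)|,\quad k(U):=\log|U:Z|,\quad c(U):=\log|G:U|.$$
These numbers are integers in types (B) and (C), and $k(U)+c(U)=\nu(G)$. Every $U\in\M(G)$ satisfies $C(U)=U$, so it is admissible. If $G$ is nonabelian, then $k(U),c(U)\ge 1$, and hence $\nu(G)\ge 2$. If $H$ is admissible and contains $Z$, then $Z\subseteq Z(H)$ and
\begin{equation}\label{index}
\nu(G)=\log|G:H|+\nu(H)+\log|Z(H):Z|.
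\end{equation}
Finally, for every $x\in G$ we have
\begin{equation}\label{link}
\M(C(x))=\{U\in\M(G):x\in U\}=\{U\in\M(G):U\subseteq C(x)\}.
\end{equation}
In type (C), $d(x)$ is the degree of a vector as used in \cite{BCGQS}. Recursion through \eqref{link} is also the basis of the upper bound in that paper, where it is adapted from Wood's proof \cite{W} of the Moon--Moser theorem.

\subsection{Groups of symplectic type}
For brevity, we call $G$ \emph{symplectic} if it is abelian or $G'$ is a central line. In type (C), this means that the values of $\varphi$ span a space of dimension at most one. In every type, $G$ is symplectic as soon as $G'$ is contained in a central line.

If $G$ is symplectic, then $G/Z$ is an $\Fq$-vector space; in types (A) and (B) this holds because $[x^q,y]=[x,y]^q=1$. The commutator induces a nondegenerate alternating form on $G/Z$, whose maximal isotropic subspaces correspond to the members of $\M(G)$. Therefore, for some integer $j\ge 0$,
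\begin{equation}\label{sympl}
\nu(G)=2j,\qquad \mu(G)=L_j,\qquad |G:U|=q^j\ \text{ for all } U\in\M(G).
\end{equation}
Here $L_j$ is given by \eqref{Lm}, and $L_0=1$. We also put
$$\theta_r:=\prod_{i=1}^r(1-q^{-i})\qquad\text{and}\qquad \gamma_q:=\prod_{i\ge1}(1-q^{-i})^{-1}.$$
Then $\gamma_q\le\gamma_2<3.47<q^2$. Since $1+q^{-i}\le(1-q^{-i})^{-1}$, we get
\begin{equation}\label{Lbound}
q^{j(j+1)/2}\le L_j\le q^{j(j+1)/2+2}.
\end{equation}

\begin{lemma}\label{two}
If $G$ has two distinct maximal abelian subgroups of index $q$, then $G$ is symplectic.
\end{lemma}

\begin{proof}
The centralizer of their intersection is admissible and contains both subgroups, so it equals $G$. Hence $|G:Z|\le q^2$, and equality holds because $G$ is nonabelian. In type (C), $\varphi$ factors through a two-dimensional space, so its values span a line. In types (A) and (B), $G/Z$ is noncyclic of order $q^2$, hence elementary abelian. If the images of $x$ and $y$ generate it, then $G'$ is generated by the central element $[x,y]$, and $[x,y]^q=[x^q,y]=1$.
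\end{proof}

\subsection{Generating tuples and indices of centralizers}
The first lemma is a standard estimate on random generation (cf. \cite{P}). Random generation is used to count subgroups in the work of Palcoux and Spiga \cite{PS}.

\begin{lemma}\label{gen}
Let $K\subseteq H$ be admissible, and let $r\ge0$ be an integer with $|H:K|<q^{r+1}$. Then at least $\theta_r|H|^r$ tuples $(x_1,\dots,x_r)\in H^r$ satisfy $\langle K,x_1,\dots,x_r\rangle=H$.
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$, then $K=H$ by (F2). For $r\ge1$, it suffices to show that $|H:\langle K,x_1\rangle|<q^r$ for at least $(1-q^{-r})|H|$ elements $x_1$. If $|H:K|<q^r$, every element qualifies. Otherwise $|K|\le q^{-r}|H|$, and every $x_1\notin K$ qualifies by (F2).
\end{proof}

The next lemma is Han's inequality \cite{H}, written for indices of subgroups.

\begin{lemma}\label{han}
Let $H_1,\dots,H_r$ be subgroups of $G$, where $r\ge1$. Let $a_i$ be the average of $\log|G:H_{\pi(1)}\cap\dots\cap H_{\pi(i)}|$ over all permutations $\pi$ of $\{1,\dots,r\}$, with $a_0=0$. Then $a_i\ge (i/r)a_r$ for $0\le i\le r$.
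\end{lemma}

\begin{proof}
For subgroups $X\subseteq Y$ and $H$, we have $|X:X\cap H|\le|Y:Y\cap H|$. For $1\le i<r$, take
$$X=H_{\pi(1)}\cap\dots\cap H_{\pi(i)},\qquad Y=H_{\pi(2)}\cap\dots\cap H_{\pi(i)},\qquad H=H_{\pi(i+1)},$$
where $Y=G$ if $i=1$. Taking logarithms and averaging over $\pi$ gives $a_{i+1}-a_i\le a_i-a_{i-1}$. So the sequence is concave, and the assertion follows from $a_0=0$.
\end{proof}

\begin{lemma}\label{large}
\
\begin{enumerate}
\item[(a)] Let $\delta\ge0$ and $D=\langle Z,X\rangle$, where $d(x)\le\delta$ for all $x\in X$. Then $\log|G:C(D)|\le\delta\log|D:Z|$.
\item[(b)] If $G$ is nonabelian and $U\in\M(G)$, then at least $(1-1/q)|U|$ elements $x\in U$ satisfy $d(x)\ge c(U)/k(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2), there are $x_1,\dots,x_r\in X$ with $r\le\log|D:Z|$ and $D=\langle Z,x_1,\dots,x_r\rangle$. Then $C(D)=\bigcap_i C(x_i)$ has index at most $q^{\delta r}$, which proves (a). For (b), let $X=\{x\in U:d(x)<c(U)/k(U)\}$ and $D=\langle Z,X\rangle\subseteq U$. By (a), $\log|G:C(D)|<c(U)$. Since $C(U)=U$, it follows that $D\ne U$, and so $|X|\le|D|\le|U|/q$.
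\end{proof}

\section{Counting maximal abelian subgroups: a general upper bound, and a descent to symplectic subgroups}
By Subsection \ref{sec:frame}, both problems from the Introduction are instances of the following question.

\begin{question}
Let $G$ and $q$ be as in Definition \ref{types}, and suppose that an upper bound for $|G:Z|$ is given.
\begin{enumerate}
\item[(a)] How large can $\mu(G)$ be?
\item[(b)] Which groups attain the maximum?
\end{enumerate}
\end{question}

In this section we answer part (a) asymptotically and prepare the tools for an exact answer.

\subsection{A weight on maximal abelian subgroups}
\begin{definition}\label{weight}
We define $P_G(U)$ for $U\in\M(G)$ by induction on $|G|$. If $G$ is abelian, we put $P_G(G)=1$. Otherwise we put
\begin{equation}\label{rec1}
P_G(U):=\frac{1}{|G|-|Z|}\sum_{x\in U\setminus Z}P_{C(x)}(U).
\end{equation}
\end{definition}

\begin{lemma}\label{sum}
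We have $\sum_{U\in\M(G)}P_G(U)=1$. Moreover, for every $U\in\M(G)$,
\begin{equation}\label{rec2}
P_G(U)=\frac1{|G|}\sum_{x\in U}P_{C(x)}(U).
\end{equation}
\end{lemma}

\begin{proof}
Both statements are clear if $G$ is abelian. Otherwise, sum $P_{C(x)}(U)$ over all pairs $(x,U)$ with $U\in\M(G)$ and $x\in U\setminus Z$. By \eqref{link} and induction, each $x\in G\setminus Z$ contributes $1$. By \eqref{rec1}, each $U$ contributes $(|G|-|Z|)P_G(U)$. This proves the first statement. The second follows from \eqref{rec1}, since $C(x)=G$ for $x\in Z$.
\end{proof}

Thus a lower bound for all the weights gives an upper bound for $\mu(G)$.

\begin{proposition}\label{lower}
Let $U\in\M(G)$, $c=c(U)$ and $r=\lfloor k(U)\rfloor$. Then $P_G(U)\ge\theta_r\,q^{-c(r+1)/2}$.
\end{proposition}

\begin{proof}
We may assume that $G$ is nonabelian, so that $r\ge1$. Applying \eqref{rec2} $r$ times gives
$$P_G(U)=\sum_{(x_1,\dots,x_r)\in U^r}P_{C(x_1,\dots,x_r)}(U)\prod_{i=0}^{r-1}\frac{1}{|C(x_1,\dots,x_i)|},$$
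where the factor with $i=0$ is $1/|G|$. Let $\Gamma$ be the set of tuples $\mathbf{x}\in U^r$ with $\langle Z,x_1,\dots,x_r\rangle=U$. By Lemma \ref{gen}, $|\Gamma|\ge\theta_r|U|^r$. Put $h_i(\mathbf x)=\log|G:C(x_1,\dots,x_i)|$. For $\mathbf x\in\Gamma$ we have $C(x_1,\dots,x_r)=U$, so $h_r(\mathbf x)=c$ and $P_{C(x_1,\dots,x_r)}(U)=1$. Discarding the other tuples, we obtain
\begin{equation}\label{expand}
P_G(U)\ge\frac1{|U|^r}\sum_{\mathbf x\in\Gamma}q^{-e(\mathbf x)},\qquad\text{where }\ e(\mathbf x)=\sum_{i=0}^{r-1}\bigl(c-h_i(\mathbf x)\bigr).
\end{equation}
The set $\Gamma$ is invariant under permutations of the coordinates. By Lemma \ref{han}, applied to the subgroups $C(x_1),\dots,C(x_r)$ for each $\mathbf x\in\Gamma$, the average of $h_i$ over $\Gamma$ is at least $ic/r$. So the average of $e$ over $\Gamma$ is at most $\sum_{i=0}^{r-1}c(1-i/r)=c(r+1)/2$. The assertion now follows from \eqref{expand} and the inequality between the arithmetic and geometric means.
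\end{proof}

\begin{theorem}\label{uniform}
We have $\mu(G)\le\gamma_q\,q^{(\nu(G)+1)^2/8}$. In particular, for all $n\ge1$ and all $q$,
$$q^{(n^2-1)/8}\le M_q(n)\le\gamma_q\,q^{(n+1)^2/8}.$$
\end{theorem}

\begin{proof}
Since $c(U)+(k(U)+1)=\nu(G)+1$, we have $c(U)(k(U)+1)/2\le(\nu(G)+1)^2/8$. So the first assertion follows from Lemma \ref{sum} and Proposition \ref{lower}. Applying it to $G_\A$, for which $\nu(G_\A)\le n$, gives the upper bound for $M_q(n)$. A single form of rank $2\lfloor n/2\rfloor$ gives the lower bound, by \eqref{sympl} and \eqref{Lbound}.
\end{proof}

\begin{remark}
The weight $P_G(U)$ is the probability of arriving at $U$ if one repeatedly replaces the current group by the centralizer of a uniformly random noncentral element. For $G_\A$, each step is a computation in linear algebra. By Proposition \ref{lower}, independent repetitions of this process list all maximal isotropic subspaces of $\A$, with probability at least $1/2$, in time $q^{(n+1)^2/8}\,\mathrm{poly}(n,\log q)$. The deterministic enumeration in \cite{BCGQS} has the time bound $q^{n^2/6+O(n)}$.
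\end{remark}

When all indices are powers of $q$, we have a second estimate, which is exact for symplectic groups.

\begin{lemma}\label{integral}
Let $G$ be of type (B) or (C). Let $U\in\M(G)$, $k=k(U)$ and $c=c(U)$.
\begin{enumerate}
\item[(a)] $P_G(U)\ge1/L_c$, and the inequality is strict if $d(x)>1$ for some $x\in U$.
\item[(b)] If $k<c$, then $P_G(U)\ge(q-1)/(q^{c+1}L_{c-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|G|$, the abelian case being trivial. Let $G$ be nonabelian. For $x\in U\setminus Z$ we have $|C(x):U|=q^{c-d(x)}$, so $P_{C(x)}(U)\ge1/L_{c-d(x)}$ by the induction hypothesis.

Suppose that $k<c$, so that $c\ge2$. By Lemma \ref{large}(b), at least $(1-1/q)|U|$ elements of $U$ satisfy $d(x)\ge2$. Hence \eqref{rec2} gives (b). Since $L_c/L_{c-2}=(q^c+1)(q^{c-1}+1)>q^{c+1}$, part (a) follows with strict inequality.

Suppose that $k\ge c$. Then $(q^k-1)(q^c+1)\ge q^{k+c}-1$, and \eqref{rec1} gives
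$$P_G(U)\ge\frac{q^k-1}{q^{k+c}-1}\cdot\frac1{L_{c-1}}\ge\frac1{L_c}.$$
The first of these inequalities is strict if $d(x)>1$ for some $x\in U$.
\end{proof}

\subsection{Subgroups in which most conjugacy classes are small}
In a symplectic group, every element satisfies $d(x)\le1$. We now show that in any other group, the maximal abelian subgroups that consist mostly of such elements are confined to one proper subgroup, with at most one exception. This is a local form of Knoche's theorem \cite{K} that a nonabelian $p$-group whose classes have size at most $p$ has a derived subgroup of order $p$.

\begin{definition}
We call $U\in\M(G)$ \emph{thin} if more than $\frac78|U|$ elements $x\in U$ satisfy $d(x)\le1$.
\end{definition}

\begin{lemma}\label{pair}
Suppose that $d(x)=d(y)=1$, $d(xy)\le1$ and $C(x)\ne C(y)$. Then $x^{-1}x^G=y^{-1}y^G$, and this set is a central line.
\end{lemma}

\begin{proof}
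The subgroup $C(x)\cap C(y)$ has index at least $q$ in $C(x)$, so $G=C(x)C(y)=C(y)C(x)$. Hence every conjugate of $x$ is obtained by conjugating with an element of $C(y)$, and so $x^Gy\subseteq(xy)^G$. The first set has $q$ elements and the second has at most $q$, so they are equal. In the same way $xy^G=(xy)^G$. Thus
$$T:=x^{-1}x^G=y^Gy^{-1}.$$
The first expression shows that $T$ is invariant under conjugation by $C(x)$, and the second that it is invariant under $C(y)$. So $T$ is a union of conjugacy classes of $G$. It has $q$ elements and contains $1$, so each of these classes has fewer than $q$ elements. By (F2), $T\subseteq Z$. It follows that $g\mapsto[x,g]$ is a homomorphism from $G$ onto $T$, so $T$ is a central subgroup of order $q$. In type (C), if $x=(u,a)$, then $T=0\times\varphi(u,V)$, and $\varphi(u,V)$ is a subspace. So $T$ is a central line in every type. Finally, $y^G=Ty=yT$.
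\end{proof}

\begin{lemma}\label{thin}
Let $G$ be nonabelian and let $U\in\M(G)$ be thin. Then $|G:U|=q$, or there is a central line $T$ with $[U,G]\subseteq T$.
\end{lemma}

\begin{proof}
Let $D=\{u\in U:d(u)\le1\}$. Since $|Z|\le|U|/2$, we can choose $x\in D\setminus Z$, and then $d(x)=1$. Consider the subgroup $U_x=U\cap C(C(x))$, which contains $Z$. If $U_x=U$, then $C(x)\subseteq C(U)=U$, and so $|G:U|=q$.

Otherwise $i=|U:U_x|\ge2$. The set $Y=\{y\in D\setminus U_x:xy\in D\}$ satisfies
$$|Y|>\Bigl(1-\frac1i-\frac18-\frac18\Bigr)|U|\ge\frac12\Bigl(1-\frac1i\Bigr)|U|.$$
Each $y\in Y$ has $d(y)=1$ and $C(y)\ne C(x)$. By Lemma \ref{pair}, $T=x^{-1}x^G$ is a central line, and $Y$ lies in the subgroup $U_T=\{u\in U:[u,G]\subseteq T\}$. Since $|U_T:U_T\cap U_x|\le i$, we have
$$|Y|\le|U_T\setminus U_x|\le\Bigl(1-\frac1i\Bigr)|U_T|.$$
Therefore $|U_T|>|U|/2$, and so $U_T=U$.
\end{proof}

\begin{proposition}\label{confine}
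Suppose that $G$ is not symplectic. Then there is an admissible subgroup $K\supseteq Z$ with $|G:K|\ge q^2$ that contains all thin members of $\M(G)$, with at most one exception.
\end{proposition}

\begin{proof}
By Lemma \ref{two}, at most one member of $\M(G)$ has index $q$. If there is no other thin member, we take $K=Z$. Otherwise, by Lemma \ref{thin}, each of the other thin members $U$ satisfies $[U,G]\subseteq T$ for some central line $T$.

This line does not depend on $U$. Indeed, suppose that $[U_1,G]\subseteq T_1$ and $[U_2,G]\subseteq T_2$ with $T_1\ne T_2$. Then $[U_1,U_2]\subseteq T_1\cap T_2=1$, so $U_1=U_2$ by maximality. But then $[U_1,G]=1$, which is impossible because $G$ is nonabelian.

Let $K$ be the preimage of $Z(G/T)$. It contains all the subgroups $U$ in question. Since $G$ is not symplectic, $G/T$ is nonabelian, and hence $|G:K|\ge q^2$.
\end{proof}

\subsection{A descent to symplectic subgroups}
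Put
$$f(s):=\tfrac{3}{25}s^2+2s.$$
What matters in the next result is that $3/25$ is smaller than $1/8$. This will force a group with many maximal abelian subgroups to have a symplectic subgroup of small index.

\begin{proposition}\label{descent}
There is a symplectic admissible subgroup $S\supseteq Z$ of $G$ such that
$$\mu(G)\le q^{f(\nu(G))-f(\nu(S))}\,\mu(S).$$
\end{proposition}

\begin{proof}
If $G$ is symplectic, we take $S=G$. Otherwise, write $\nu=\nu(G)$. By induction on $|G|$, it suffices to find a proper admissible subgroup $H\supseteq Z$ with
\begin{equation}\label{step}
\mu(G)\le q^{f(\nu)-f(\nu(H))}\mu(H).
\end{equation}

\smallskip\noindent
\textbf{Case 1:} \emph{At least half of the members of $\M(G)$ are thin.} Take $H=K$ as in Proposition \ref{confine}. A member of $\M(G)$ that lies in $K$ belongs to $\M(K)$, so $\mu(G)\le2(1+\mu(K))\le4\mu(K)$. By \eqref{index} we have $\nu(K)\le\nu-2$. Hence $f(\nu)-f(\nu(K))\ge4$, and \eqref{step} follows.

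\smallskip\noindent
\textbf{Case 2:} \emph{More than half of the members of $\M(G)$ are not thin.} For such a member $U$, let
$$U^*=\bigl\{x\in U: d(x)\ge 3/2\ \text{ and }\ d(x)\ge c(U)/k(U)\bigr\}.$$
By (F2), $d(x)>1$ implies $d(x)\ge3/2$. It follows that $|U^*|\ge|U|/8$. If $c(U)\le k(U)$, this holds because $U$ is not thin, and if $c(U)>k(U)$, it holds by Lemma \ref{large}(b). We count the pairs $(x,U)$ with $U$ not thin and $x\in U^*$, giving each pair the weight $1/|U|$. This yields
$$\frac{\mu(G)}{16}\le\sum_{U}\frac{|U^*|}{|U|}=\frac1{|G|}\sum_{x\in G}\ \sum_{U:\,x\in U^*}q^{c(U)}.$$
Choose $x$ for which the inner sum is at least $\mu(G)/16$. Put $d=d(x)\ge3/2$, $H=C(x)$ and $s=\nu-\nu(H)$. Since $x\in Z(H)\setminus Z$, equation \eqref{index} gives $s\ge d+1\ge5/2$. If $x\in U^*$, then $c(U)\le d\,k(U)$, and so
$$c(U)\le \frac{d}{d+1}\,\nu\le\Bigl(1-\frac1s\Bigr)\nu.$$
Together with \eqref{link} and $16\le q^4$, this gives $\mu(G)\le q^{4+(1-1/s)\nu}\mu(H)$. Substituting $\nu=\nu(H)+s$, we find
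$$f(\nu)-f(\nu(H))-\Bigl(1-\frac1s\Bigr)\nu=\frac{(2s-5)(3s-5)}{25s}\,\nu(H)+\frac{3s^2}{25}+s+1.$$
For $s\ge5/2$ the right-hand side exceeds $4$, which proves \eqref{step}.
\end{proof}

\section{Main Theorem}
We keep the notation of the previous sections. We begin with a case in which the weights give the exact answer, already in small dimensions.

\begin{theorem}\label{even}
Let $G$ be of type (B) or (C), let $m\ge4$ be an integer, and suppose that $\nu(G)\le2m$. Then $\mu(G)\le L_m$. Equality holds if and only if $G$ is symplectic and $\nu(G)=2m$.
\end{theorem}

\begin{proof}
Let $U\in\M(G)$, $k=k(U)$ and $c=c(U)$. We claim that $P_G(U)L_m\ge1$, and that equality forces $d(x)\le1$ for all $x\in U$. Since $k+c\le2m$, one of the following cases occurs.

\smallskip\noindent
\textbf{Case 1:} $c\le m$. The claim follows from Lemma \ref{integral}(a).

\smallskip\noindent
\textbf{Case 2:} $c\ge m+1$ and $k\le m-2$. Then
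$$c(k+1)\le(2m-k)(k+1)\le(m+2)(m-1)=m(m+1)-2.$$
Since $L_m\ge q^{m(m+1)/2}\prod_{i=1}^k(1+q^{-i})$, Proposition \ref{lower} gives
$$P_G(U)L_m\ge q\prod_{i=1}^k(1-q^{-2i})\ge q\Bigl(1-\frac1{q^2-1}\Bigr)>1.$$

\smallskip\noindent
\textbf{Case 3:} $c=m+1$ and $k=m-1$. Let $D=\langle x\in U:d(x)\le1\rangle$. By Lemma \ref{large}(a), $\log|G:C(D)|\le\log|D:Z|<c$, so $D\ne U$.

Suppose first that $|U:D|=q$. For $x\in U\setminus D$ we have $U=\langle D,x\rangle$ and $U=C(D)\cap C(x)$. Hence $c\le(k-1)+d(x)$, that is, $d(x)\ge3$. By \eqref{rec2} and Lemma \ref{integral}(a),
$$P_G(U)L_m\ge\frac{1-q^{-1}}{q^{m+1}}\cdot\frac{L_m}{L_{m-2}}>(1-q^{-1})q^{m-2}>1.$$

Suppose now that $|U:D|\ge q^2$. Let $x\in U\setminus D$, and let $k',c'$ be the parameters of $U$ in $C(x)$. Then $k'\le m-2$ and $c'\le m-1$. We have
$$P_{C(x)}(U)\ge\frac{q-1}{q^mL_{m-3}}.$$
For $c'=m-1$ this is Lemma \ref{integral}(b). For $c'\le m-2$ it follows from Lemma \ref{integral}(a), because $(q^{m-2}+1)(q-1)\le q^m$. Hence, by \eqref{rec2},
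$$P_G(U)L_m\ge\frac{(q^2-1)(q-1)(q^m+1)(q^{m-1}+1)(q^{m-2}+1)}{q^{2m+3}}.$$
For $(q,m)=(2,4)$ the right-hand side is $2295/2048$. In all other cases it exceeds $(q^2-1)(q-1)q^{m-6}$, which is greater than $1$. This proves the claim.

\smallskip
Lemma \ref{sum} now gives $\mu(G)\le L_m$. If equality holds, then every $U\in\M(G)$ is thin. If $G$ were not symplectic, then by Proposition \ref{confine} it would be the union of two proper subgroups, which is impossible. So $G$ is symplectic, and the statement about equality follows from \eqref{sympl}.
\end{proof}

For the remaining cases, we first use the descent to find a central line.

\begin{proposition}\label{line}
Let $m\ge500$ be an integer. Suppose that $\nu(G)\le2m+3$ and $\mu(G)\ge L_m$. Then $G$ has a central line $T$ such that $G/T$ has an abelian admissible subgroup of index less than $q^{100}$.
\end{proposition}

\begin{proof}
Let $S$ be as in Proposition \ref{descent}. Put $n=2m+3\ge1003$, $\sigma=\nu(S)$ and $b=n-\sigma$, so that $0\le b\le n$. By \eqref{sympl}, \eqref{Lbound} and the monotonicity of $f$,
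$$\frac{n^2}8-\frac n2\le\log\mu(G)\le\frac{\sigma^2}8+\frac\sigma4+2+\frac3{25}(n^2-\sigma^2)+2b.$$
This rearranges to $\psi(b)\le0$, where
$$\psi(b)=\frac{b(2n-b)}{200}-\frac{3n+7b}{4}-2.$$
The function $\psi$ is concave, and both $\psi(100)=n/4-227$ and $\psi(n)=n^2/200-5n/2-2$ are positive. Therefore $b<100$. It follows that $\sigma>900$, and $|G:S|<q^{100}$ by \eqref{index}.

In particular, $T=S'$ is a central line of $S$, and $S/T$ is abelian. It remains to show that $T$ is central in $G$. This is clear in type (C). In types (A) and (B), let $g\in G$. Then $|S:S\cap S^g|<q^{100}<q^{\sigma/2}$, so $S\cap S^g$ is nonabelian by \eqref{sympl}. Its derived subgroup lies in $T\cap T^g$, and $|T|$ is prime, so $T=T^g$. Thus $T$ is normal. A normal subgroup of order $2$ is central, and so is a normal subgroup of order $p$ in a $p$-group.
\end{proof}

The next lemma controls the maximal abelian subgroups of $G/T$.

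\begin{lemma}\label{moment}
Let $r\ge1$ be an integer, and suppose that $G$ has an abelian admissible subgroup $B$ of index less than $q^{r+1}$. Then $\sum_{U\in\M(G)}|G:U|^{-r}\le\gamma_q$.
\end{lemma}

\begin{proof}
Let $U\in\M(G)$. Since $|U:U\cap B|\le|G:B|$, Lemma \ref{gen} gives at least $\theta_r|U|^r$ tuples with $U=\langle U\cap B,x_1,\dots,x_r\rangle$. For such a tuple, $B\cap C(x_1,\dots,x_r)$ centralizes $U$, so it lies in $U$ and equals $U\cap B$. Hence the tuple determines $U$. This gives $\sum_U\theta_r|U|^r\le|G|^r$.
\end{proof}

We now describe the setting of the main theorem. Let $m\ge500$ be an integer. Let $t\in\{1,2,3\}$ in type (A), and $t\in\{1,q\}$ in types (B) and (C). We assume that
\begin{equation}\label{hyp}
|G:Z|<(t+1)\,q^{2m}.
\end{equation}
In particular, $\nu(G)<2m+2$. In types (B) and (C), condition \eqref{hyp} means $\nu(G)\le2m$ for $t=1$, and $\nu(G)\le2m+1$ for $t=q$.

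\begin{definition}
A subgroup $A$ of $G$ is \emph{big} if it is admissible and symplectic, contains $Z$, and satisfies $\nu(A)=2m$.
\end{definition}

\begin{lemma}\label{count}
Assume \eqref{hyp}, and suppose that $G$ has two distinct big subgroups. Put $\tau=|G:Z|/q^{2m}$.
\begin{enumerate}
\item[(a)] $\tau$ is an integer with $2\le\tau\le t$. Every big subgroup has index $\tau$ and centre $Z$.
\item[(b)] All big subgroups have the same derived subgroup $T$, which is a central line of $G$. They contain the preimage $K$ of $Z(G/T)$, and $|G:K|=q\tau$.
\item[(c)] There are exactly $\tau$ big subgroups, and $\mu(G)=(\tau q^m+1)L_{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $A$ is big, then $\tau=|G:A|\,|Z(A):Z|$ by \eqref{index}. So $\tau$ is an integer, and $\tau\le t$ by \eqref{hyp}. Some big subgroup is proper, so $\tau\ge q$. Thus either $\tau=q$, or $G$ is of type (A) and $\tau=3$. In both cases $2m<\nu(G)<2m+2$, so $G$ is not symplectic and every big subgroup $A$ is proper. This forces $|G:A|=\tau$ and $Z(A)=Z$. It also shows that $A$ is maximal among the proper admissible subgroups.

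\smallskip
(b) Let $A_1\ne A_2$ be big. Their intersection has index at most $\tau<q^m$ in $A_1$, so it is nonabelian by \eqref{sympl}. Hence the central lines $A_1'$ and $A_2'$ of $G$ intersect nontrivially, and are equal. This defines $T$.

The group $G/T$ is nonabelian. By the maximality noted in (a), $A/T\in\M(G/T)$ for every big $A$, and so $K\subseteq A$. Since $\langle A_1,A_2\rangle=G$, the image of $A_1\cap A_2$ is central in $G/T$. Thus $K=A_1\cap A_2$. Now $Z\subseteq K\subsetneq A_1$ and $|A_1:Z|=q^{2m}$, so $|A_1:K|$ is a power of $q$. It is at most $\tau<q^2$. Hence $|A_1:K|=q$ and $|G:K|=q\tau$.

\smallskip
(c) The group $G/K$ is the central quotient of a nonabelian group, so it is not cyclic. It is therefore a two-dimensional $\Fq$-space if $\tau=q$, and the symmetric group of degree $3$ otherwise. In either case there are exactly $\tau+1$ admissible subgroups strictly between $K$ and $G$, and any two of them intersect in $K$. Each has the form $\langle K,x\rangle$, so it has abelian image in $G/T$ and is symplectic. These subgroups are thus the preimages of the members of $\M(G/T)$. Every big subgroup is one of them, and every abelian subgroup of $G$ lies in one of them.

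Since $K/Z$ is a hyperplane of the nondegenerate alternating space $A_1/Z$, we have $|Z(K):Z|=q$ and $\nu(K)=2m-2$. Choose $y\in Z(K)\setminus Z$. As $y^G\subseteq yT$, the subgroup $A_0=C(y)$ has index $q$. It contains $K$, so it is one of the $\tau+1$ subgroups. It is not big, because $Z(A_0)\ne Z$. Since $\nu(K)\le\nu(A_0)<2m+2$, we get $\nu(A_0)=2m-2$.

Let $A$ be one of the other $\tau$ subgroups. Then $|A:K|=q$, $|A:Z|=q^{2m}$ and $A\cap C(y)=K$. The admissible subgroup $Z(A)\cap K$ lies between $Z$ and $Z(K)$ and does not contain $y$, so it equals $Z$. Hence $|Z(A):Z|\le q$ and $\nu(A)\in\{2m-1,2m\}$. Since $\nu(A)$ is even, $A$ is big.

We can now count. By \eqref{link}, exactly $\mu(A_0)=L_{m-1}$ members of $\M(G)$ lie in $A_0$. An abelian subgroup that does not lie in $A_0$ lies in exactly one big subgroup $A$, and so does every abelian subgroup containing it. Hence it is maximal abelian in $G$ if and only if it is so in $A$. By \eqref{link}, applied to $y\in A$, the number of members of $\M(A)$ that do not lie in $A\cap A_0=K$ is
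$$\mu(A)-\mu(K)=L_m-L_{m-1}=q^mL_{m-1}.$$
Adding these contributions gives $\mu(G)=(\tau q^m+1)L_{m-1}$.
\end{proof}

\begin{theorem}\label{main}
Let $m\ge500$ be an integer. Let $t\in\{1,2,3\}$ if $G$ is of type (A), and $t\in\{1,q\}$ if $G$ is of type (B) or (C). If $|G:Z|<(t+1)q^{2m}$, then
$$\mu(G)\le(tq^m+1)\prod_{i=1}^{m-1}(q^i+1).$$
Equality holds if and only if $G$ has at least $t$ big subgroups.
\end{theorem}

\begin{proof}
We consider two cases.

\smallskip\noindent
\textbf{Case 1:} \emph{$G$ has at least $t$ big subgroups.} If $t=1$, then \eqref{index} and \eqref{hyp} show that a big subgroup equals $G$. So $\mu(G)=L_m=(q^m+1)L_{m-1}$. If $t\ge2$, then Lemma \ref{count} gives $\tau=t$ and $\mu(G)=(tq^m+1)L_{m-1}$.

\smallskip\noindent
\textbf{Case 2:} \emph{$G$ has at most $t-1$ big subgroups.} We must prove that the inequality is strict, so we may assume that $\mu(G)\ge L_m$. Let $T$ be given by Proposition \ref{line}, and let $\mathcal S$ be the set of preimages in $G$ of the members of $\M(G/T)$. Each $A\in\mathcal S$ is admissible and symplectic, and contains $Z$. Every member of $\M(G)$ lies in some $A\in\mathcal S$, and then belongs to $\M(A)$. Hence
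\begin{equation}\label{cover}
\mu(G)\le\sum_{A\in\mathcal S}\mu(A).
\end{equation}
Suppose that $A\in\mathcal S$ is not big. Then $\nu(A)=2(m-i)$ with $1\le i\le m$, and $|G:A|<q^{2i+2}$ by \eqref{index}. Moreover,
$$\frac{L_{m-1}}{L_{m-i}}\ge q^{(i-1)(2m-i)/2}\ge q^{(i-1)m/2}\ge q^{200(i-1)}.$$
It follows that
$$\mu(A)=L_{m-i}\le q^{400-100(2i+2)}L_{m-1}\le q^{400}\,|G:A|^{-100}\,L_{m-1}.$$
By Lemma \ref{moment}, applied to $G/T$ with $r=100$, these subgroups contribute at most $q^{402}L_{m-1}$ to \eqref{cover}. The big subgroups contribute at most $(t-1)L_m$. Since $t-1+q^{402}<q^m$, we conclude that
$$\mu(G)\le\bigl((t-1)(q^m+1)+q^{402}\bigr)L_{m-1}<(tq^m+1)L_{m-1},$$
as required.
\end{proof}

We now return to alternating matrix spaces. For linear functionals $X,Y$ on $V$, we write $X\wedge Y$ for the form $(u,v)\mapsto X(u)Y(v)-X(v)Y(u)$.

\begin{corollary}\label{forms}
Let $q$ be any prime power. Suppose that $n\ge8$ is even or that $n\ge1001$ is odd, and put $m=\lfloor n/2\rfloor$. Then $M_q(n)$ is given by \eqref{exact}. A space $\A$ attains this maximum if and only if there are coordinates $X_1,\dots,X_n$ on $V$ in which $\A$ is spanned by
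\begin{enumerate}
\item[(a)] the form $\omega=X_1\wedge X_2+\dots+X_{2m-1}\wedge X_{2m}$, if $n=2m$;
\item[(b)] the forms $\omega$ and $X_{2m}\wedge X_{2m+1}$, if $n=2m+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $G=G_\A$. The map $\lambda\mapsto\lambda\circ\varphi$ identifies $W^*$ with $\A$, and the values of $\varphi$ span $W$. So $G$ is symplectic exactly when $\dim\A\le1$, and the even case is Theorem \ref{even}.

For $n=2m+1$, the upper bound is Theorem \ref{main} with $t=q$. For the space in (b), the common radical is zero. On each of the $q$ hyperplanes $X_{2m+1}=aX_{2m}$ with $a\in\Fq$, the form $\omega$ is nondegenerate and the second form vanishes. These hyperplanes give $q$ big subgroups, so the bound is attained.

Conversely, suppose that $\A$ attains the bound. Then Lemma \ref{count} applies with $\tau=q$. Write $T=0\times W_0$ and $K=V_0\times W$, so that $V_0$ has codimension $2$. The annihilator of $W_0$ is a nonzero subspace $\A_0$ of codimension one in $\A$, and the common radical of its forms is $V_0$. Hence $\A_0$ is spanned by $X\wedge Y$, where $X,Y$ is any basis of the annihilator of $V_0$.

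Choose $\omega\in\A\setminus\A_0$. If $V_1\times W$ is a big subgroup, then $\omega$ is nondegenerate on the hyperplane $V_1\supseteq V_0$. So the radical of $\omega$ is spanned by a vector $z\notin V_1$. We can choose $X,Y$ with $X(z)=0$ and $Y(z)=1$. Then $V=\ker Y\oplus\Fq z$, the form $\omega$ is nondegenerate on $\ker Y$, and $X$ is nonzero on $\ker Y$. Any nonzero functional on a nondegenerate alternating space is part of a system of symplectic coordinates. This gives the coordinates in (b), with $X_{2m}=X$ and $X_{2m+1}=Y$.
\end{proof}

\begin{corollary}\label{groups}
\
\begin{enumerate}
\item[(a)] Let $m\ge500$, $t\in\{1,2,3\}$ and $t\,2^{2m+1}\le N<(t+1)2^{2m+1}$. The largest number of maximal abelian subgroups in a group of order at most $N$ is $(t\,2^m+1)\prod_{i=1}^{m-1}(2^i+1)$.
\item[(b)] Let $p$ be a prime, and let $n\ge8$ be even or $n\ge1001$ be odd. The largest number of maximal abelian subgroups in a group of order $p^{n+1}$ is the right-hand side of \eqref{exact} with $q=p$.
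\end{enumerate}
\end{corollary}

\begin{proof}
(a) We work in type (A). Let $|G|\le N$, so that $\nu(G)<2m+3$. For the upper bound we may assume that $\mu(G)\ge L_m$. Then $|Z|\ge2$ by Proposition \ref{line}. So $|G:Z|<(t+1)2^{2m}$, and Theorem \ref{main} applies.

For the lower bound, let $D$ be the dihedral group of order $8t$, and let $E$ be an extraspecial group of order $2^{2m-1}$. Both have a centre of order $2$. Let $G$ be the central product obtained by identifying these centres. Then $|G|=t\,2^{2m+1}$ and $|Z|=2$. The group $D$ has $t$ dihedral subgroups $D_1,\dots,D_t$ of order $8$, each with centre $Z(D)$. The subgroups $D_iE$ are distinct and extraspecial of order $2^{2m+1}$, hence big. So $G$ attains the bound.

\smallskip
(b) We work in type (B). Since $|Z|\ge p$, we have $\nu(G)\le n$, and the upper bound follows from Theorems \ref{even} and \ref{main}. For $n=2m$ it is attained by the extraspecial groups. For $n=2m+1$, let $D$ be a group of order $p^4$ and nilpotency class $3$. Its centre has order $p$ and lies in each of its $p+1$ maximal subgroups. At most one of these is abelian, since otherwise $|D:Z(D)|\le p^2$. So at least $p$ of them are extraspecial of order $p^3$, with centre $Z(D)$. As in (a), the central product of $D$ with an extraspecial group of order $p^{2m-1}$ has $p$ big subgroups. It has order $p^{n+1}$ and attains the bound.
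\end{proof}

\begin{remark}
Some restriction on $n$ is needed in Corollary \ref{forms}. For the space of all alternating forms, the maximal isotropic subspaces are the $(q^n-1)/(q-1)$ subspaces of dimension one. This number exceeds the right-hand side of \eqref{exact} for $n=3$ and $n=5$, and equals it for $n=4$. We have not tried to optimize the threshold $m\ge500$, which comes from the constants in Propositions \ref{descent} and \ref{line}. For $n=6$ and for odd $n<1001$, Theorem \ref{uniform} applies, but we do not determine the exact value of $M_q(n)$. It would be interesting to know the least odd $n$ from which \eqref{exact} holds for every $q$.
\end{remark}

\end{document}
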